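\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}
\newcommand{\e}{{\bf e}}
\newcommand{\h}{{\bf h}}
\newcommand{\X}{{\bf X}}

\begin{document}

\title{A jamming critical point from force balance: a microscopic field theory with exact exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional stress ensemble of frictionless disks is proved to have a critical point at zero pressure. The disks occupy a triangular lattice, each void is bounded by three or four grains, and both the contact network and the forces fluctuate. Force balance and the absence of tension are imposed on every grain. The excess contact number obeys $\Delta z\propto p^{1/2}$, with an amplitude that is found exactly, also under shear. Relative force fluctuations and the length of force chains diverge as $1/\Delta z$, and the distribution of contact forces becomes exponential. These results come with error bounds and require neither a mean-field approximation nor an assumption of marginal stability. The packings are the Feynman graphs of a cubic field theory, whose saddle-point expansion gives the structure factor of the pressure with no adjustable constant.
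\end{abstract}

\maketitle

\paragraph{Introduction}

A packing of repulsive grains loses its rigidity in a singular way as the pressure $p$ is removed. For harmonic disks the contact number exceeds its isostatic value by $\Delta z\sim p^{1/2}$ \cite{ohern}, even when the grain positions are almost crystalline \cite{tong}. Can such critical behavior be obtained simply by counting force-balanced states?

Henkes and Chakraborty \cite{hc05} argued that it can. Their field theory has a critical point where force fluctuations diverge and contact-number fluctuations vanish. Its entropy functional, however, was postulated, and it was solved in a loop approximation. Later field theories \cite{hc09,degiuli,nampoothiri} account for stress correlations but take their stiffnesses as input. The law $\Delta z\sim p^{1/2}$ and a length $1/\Delta z$ follow from arguments based on marginal stability \cite{wyart}. Exponents have been computed from first principles in infinite dimensions \cite{cku}, where an identity between them was recently proved \cite{pz}. The force network ensemble \cite{snoeijer,tighe08,tighe11} treats the mechanical constraints exactly in two dimensions, but on a prescribed network, so that $\Delta z$ is an input. We know of no finite-dimensional stress ensemble in which the critical equation of state has been proved.

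Here such a proof is given for a lattice version of the ensemble of Ref.~\cite{hc05}. If $g$ is the fugacity of a contact, then under isotropic compression
\begin{equation}
\Delta z=\frac{2}{3^{3/4}}\,(gp)^{1/2}\,\big[1+O\big((gp)^{1/4}\big)\big].
\label{main}
\end{equation}
We also obtain the response to shear, the fluctuations of both order parameters, the force distribution and a diverging length. The method is to compare the ensemble with Markov processes running in six different directions. The structure factor alone rests on a saddle-point expansion and is not a theorem.

\paragraph{Statistical Ensemble}

Disks of unit diameter fill a regular hexagon of side $n$ in the triangular lattice. The lattice directions are unit vectors with $\e_1+\e_2+\e_3=0$. There are $N=3n^2$ grains, up to $O(n)$, and those on the perimeter form a rigid wall. Each interior bond is either open or a contact, as for stiff disks with minute differences in size. The model is defined by the restriction that no elementary triangle has more than one open side. A contact network $G$ is then a tiling by triangular and rhombic voids.

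Let $G$ have $T$ triangles of each orientation and $M_a$ open bonds along $\e_a$. Then
\begin{equation}
M_1+M_2+M_3+T=N.
\label{count}
\end{equation}
There are $2N+T-3n$ interior contacts, so that $\Delta z\equiv\av z-4=2\av T/N$ for large $n$.

Every contact carries a force $f>0$, and the forces balance on every interior grain. With $F_a$ the sum of the forces along $\e_a$, the partition function is
\begin{equation}
Z=\sum_G\int d\lambda_G\,B,\quad B=g^Te^{-\Gamma},\quad \Gamma=\sum_a\alpha_aF_a .
\label{Z}
\end{equation}
Here $\lambda_G$ is the flat measure on balanced forces, normalized so that the integer solutions have unit density. The three $\alpha_a>0$ are conjugate to the stress, $(2/\sqrt3)\sum_a\sigma_a\e_a\e_a$, where $\sigma_a=\av{F_a}/N$. The pressure is $p=\sum_a\sigma_a/\sqrt3$. The natural parameters turn out to be
\begin{equation}
A=\Big(\sum_a\sqrt{\alpha_a}\Big)^2,\quad w_a=\sqrt{\frac{\alpha_a}{A}},\quad u=\frac gA .
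\label{par}
\end{equation}
The $w_a$ sum to one and measure shear, while $u$ is the distance from the critical point. We let $n\to\infty$ first, and our estimates hold for every limit point. The constants in error terms of the form $O(u^k)$ depend only on the $w_a$.

Force balance is solved by heights $\h$ attached to the voids \cite{ball}. Equivalently, there is a continuous Airy function $\psi$, affine on each void, whose normal derivative jumps by $f$ across each contact. The height is $\nabla\psi$ rotated by $90^\circ$. Positive forces make $\psi$ convex, so its Legendre transform divides the $\h$ plane into non-overlapping tiles, one per grain.

In this diagram a contact along $\e_a$ is an edge of length $f$ parallel to $\e_a$. A rhombus is a \emph{crossing} of two straight lines. A triangle is a junction, called a \emph{source} if its legs point along $\e_1,\e_2,\e_3$ and a \emph{sink} if they point the opposite way. The wall contributes $n$ infinite rays in each of the six directions. Such diagrams are honeycombs in the sense of Knutson and Tao \cite{kt}. Their entropy in the absence of crossings ($z=6$) is studied in Refs.~\cite{ns,nv}.

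We use coordinates $x_a=(2/\sqrt3)\,\e_a\cdot\nabla\psi$, which sum to zero, and the area element $d^2h=dx_1dx_2$. Along a line parallel to $\e_a$ (an $a$-line), $x_a$ is constant and the other two coordinates change at unit rate. The packing is recovered from the diagram by a second Legendre transform: the position $\X(\h)$ of the grain whose tile contains $\h$ increases by $\e_a$ whenever an $a$-line is crossed towards larger $x_a$. A maximal straight piece of line will be called a \emph{segment}. There are $T+n$ segments of each type. In real space each is a ladder of parallel contacts joined by rhombi.

Now sweep the diagram along $\e_3$, regarded as time. The 3-lines are at rest, and the 1- and 2-lines move in opposite directions with $|dx_3/dt|=2$. At an \emph{encounter}, a 1-line and a 2-line either cross or merge into a 3-line. A 3-line lets other lines pass, and may split into a 1-line and a 2-line. There are $M_3+T$ encounters, $T$ mergers and $T$ splits. The same description applies to each of the six directions $\pm\e_a$.

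For given $G$, the diagram is fixed by the coordinates of the $3n$ incoming rays and one number per split. That number is the lifetime $\tau$ of the 3-segment or, if the segment is an incoming ray, the value of $x_2$ at the split. These \emph{sweep coordinates} can be varied independently. They are integers exactly when all vertices have integer $x_a$. Their Lebesgue measure is therefore $d\lambda_G$ times the measure $d^2h$ of translations, and the forces on $G$ form a cone of dimension
\begin{equation}
D=T+3n-2 .
\label{dim}
\end{equation}

The same measure is obtained by integrating over the positions of the junctions, with one delta function aligning the ends of each segment. Indeed, two delta functions fix a merger, and one leaves a split its $d\tau$. A segment thus contributes $\delta(\Delta x_a)e^{-\alpha_a\tau}$ for $\tau>0$, which is the Green function of $\partial_a+\alpha_a$ with $\partial_a=\e_a\cdot\nabla_h$. A junction contributes $\sqrt g$, and a crossing contributes $1$. Apart from the external lines, these are the Feynman rules of
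\begin{align}
H=\int d^2h\,\Big[&\sum_a\bar\phi_a(\partial_a+\alpha_a)\phi_a\nonumber\\
&-\sqrt g\,(\phi_1\phi_2\phi_3+\bar\phi_1\bar\phi_2\bar\phi_3)\Big].
\label{action}
\end{align}
This is a Euclidean form of the bosonic three-wave interaction \cite{wadati}. It is defined in the plane of forces and involves no coarse graining.

\paragraph{Critical Point}

We first prove that, for $u<1/3$ and any shear,
\begin{equation}
u-3u^2\;\le\;\frac{\ln Z}{N}\;\le\;u+u^2
\label{free}
\end{equation}
as $n\to\infty$. The narrowness of this window will then determine the statistics of the packings.

\emph{Upper bound.} Generate a diagram at random by a sweep along $\pm\e_a$. Each encounter becomes a merger with probability $\theta$, and each $a$-line splits at rate $r$. Both may depend on the part already swept, with $r$ bounded independently of $n$. Define
\begin{equation}
W=\prod_{\rm mergers}\!\theta\prod_{\rm other\ enc.}\!\!(1-\theta)\prod_{\rm splits}r\;\,e^{-\int r\,dl},
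\label{W}
\end{equation}
where the integral runs over all finite $a$-edges.

The boundary data are drawn beforehand. The $3n$ ray coordinates are independent Cauchy variables. A fair coin decides whether each incoming $a$-ray splits, and a further Cauchy variable decides where. A uniformly random subset of $\{1,\dots,N\}$ with at most $n$ elements lists the mergers whose $a$-lines escape to infinity. Only the remaining $a$-lines split at rate $r$. The true density of the random choices in the bulk thus differs from $W$ by omitting at most $n$ factors $r$ and part of the damping $e^{-\int r\,dl}$.

Place one marked vertex in the cell $0\le x_1,x_2<1$. All coordinates are then bounded by $F+2$, where $F=\sum_aF_a$. Hence every diagram of the ensemble is generated with density at least $W[CN(F+3)]^{-8n}$, with $C$ independent of $n$. The total probability is at most one, so
\[
Z\,\big\langle (W/B)\,[CN(F+3)]^{-8n}\big\rangle\le1 .
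\]
For given $G$, scaling the cone shows that $\Gamma$ has density proportional to $\Gamma^{D-1}e^{-\Gamma}$, as in Ref.~\cite{tighe11}. Thus $\av\Gamma=\av D$ and $\av F=O(N)$, and Jensen's inequality gives
\begin{equation}
\ln Z\le\av{\ln(B/W)}+O(n\ln n).
\label{gibbs}
\end{equation}

Put $\kappa=u+u^2$, and for the axis $a$ choose the constants
\[
\theta_a=1-e^{-\kappa/w_a},\qquad r_a=Aw_a .
\]
Then $W_a=(\theta_ar_a)^Te^{-(\kappa M_a+\alpha_aF_a)/w_a}$. Using Eq.~(\ref{count}) and $1-e^{-s}\ge se^{-s/2}$,
\begin{equation}
\prod_aW_a^{w_a}\ge e^{-\kappa N}\big(A\kappa e^{-\kappa/2}\big)^Te^{-\Gamma}\ge e^{-\kappa N}B .
\label{holder}
\end{equation}
The last step holds because $\ln(1+u)\ge\kappa/2$ for $u\le1/2$. Averaging Eq.~(\ref{gibbs}) over the three axes with weights $w_a$ proves the upper bound.

\emph{Lower bound.} Label the axes so that $w_3\ge1/3$. Run the sweep along $\e_3$ on an infinite line, with $\theta=u/w_3$ and $r=Aw_3$, so that $\theta r=g$. Start from independent Poisson lines whose densities per unit $x_a$ are
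\begin{equation}
\rho_a=\frac{Aw_1w_2w_3}{u\,w_a},\qquad\text{so that}\quad\theta\rho_1\rho_2=r\rho_3 .
\label{rho}
\end{equation}
Per unit $x_3$ the densities are $\rho_1/2$, $\rho_2/2$ and $\rho_3$.

This state is stationary, by the mechanism familiar from polygonal Markov fields and Poisson--Kirchhoff systems \cite{arak,boyer}. To check this on a ring, divide the master equation by the Poisson weight. Each 3-line is lost at rate $r$ and gained at rate $\theta\rho_1\rho_2/\rho_3=r$. A separating 1--2 pair carries off a flux $4$, its relative velocity. Crossings supply $4(1-\theta)$ of this, and splits supply $4r\rho_3/\rho_1\rho_2=4\theta$. Since speeds are bounded, stationarity extends to the line.

Line counts at any fixed time are therefore Poissonian. On integrating over time, the length of the $a$-lines in a convex polygon of diameter $O(n)$ is $\rho_a$ times its area, with a root-mean-square error $O(n^{3/2})$. Equal-time increments of $\X$ are Poisson counts. An increment in the time direction, averaged over a spatial interval of length $n$, is $1/n$ times a linear combination of such lengths. Consequently
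\begin{equation}
\X(n\h)/n\to\sum_a\rho_ax_a(\h)\,\e_a
\label{map}
\end{equation}
in probability. The convergence is locally uniform, because $\X$ is a rotated gradient of a convex function. The limiting map has $\nu=\sum_{a<b}\rho_a\rho_b$ grains per unit area.

Cut a fixed hexagon of side $n$ out of this random packing, and close the bonds on its perimeter. The result belongs to our ensemble. Its vertices fill a polygon of area $N/\nu+o(N)$, and $\rho_a/\nu=u/Aw_a$. The number of splits differs from $rF_3$, and the number of mergers from $\theta(M_3+T)$, by martingales of variance $O(N)$ and by boundary terms. With probability tending to one, and up to errors $o(N)$,
\begin{equation}
T=\Gamma=rF_3=uN,\qquad M_3=(w_3-u)N .
\label{typical}
\end{equation}

We may also require that no lifetime exceeds $\ln^2n$ and that no force is below $n^{-3}$. The first condition is a union bound on exponential variables. For the second, an edge shorter than $\delta$ requires, within a box of size $O(\delta)$, either three entering lines or two entering lines and a split. This has probability $O(\delta^3)$ per box and $O(N\delta)$ in total. States that meet all these conditions will be called typical.

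It remains to convert probability into volume. Each encounter decides the fate of one lattice bond along $\e_3$. This bond is known from the past and is never visited again. The merger decisions and the lifetimes can therefore be attached to the bonds in advance, independently. A given $G$ prescribes all the decisions away from the wall. Let $\boldsymbol\tau$ list the lifetimes of its 3-segments whose ladders do not touch the wall. There are $T-O(n)$ of these, and in a typical state they sum to $F_3-o(N)$. Let $V_G$ be the volume of the set of $\boldsymbol\tau$ occurring in typical states on $G$. Then
\begin{equation}
\tfrac12\le g^{uN}(1-\theta)^{(w_3-u)N}e^{-uN+o(N)}\sum_GV_G .
\label{prob}
\end{equation}

Fix translations by freezing one 1-ray and one 2-ray. Besides $\boldsymbol\tau$, only $O(n)$ sweep coordinates remain. A merger followed by a split shifts $x_1$ and $x_2$ by $\pm\tau$, so every force is a sum of $O(N)$ sweep coordinates with bounded coefficients. Starting from a typical state, the remaining coordinates can therefore all be varied by $n^{-6}$ with every force staying positive. Hence
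\[
Z\ge n^{-O(n)}g^{uN}e^{-uN+o(N)}\sum_GV_G .
\]
Together with Eq.~(\ref{prob}), this gives
\[
\frac{\ln Z}N\ge-(w_3-u)\ln\Big(1-\frac u{w_3}\Big)\ge u-3u^2 ,
\]
and Eq.~(\ref{free}) is proved.

\emph{Order parameters.} The next step is in the spirit of the entropy method for hydrodynamic limits \cite{gpv}. In the weighted average of Eq.~(\ref{gibbs}), replace one $W_a$ by any other weight $W$ for a sweep along $\pm\e_a$. Equation~(\ref{holder}) and the lower bound then imply
\begin{equation}
\av{\ln(W/W_a)}\le 4u^2N/w_a+o(N).
\label{close}
\end{equation}
Let $y$ be any quantity with $|y|\le1$ that is determined by the part of the diagram already swept. We claim that, uniformly in $y$,
\begin{align}
\Av{\sum_{\rm mergers}y}&=\frac u{w_a}\Av{\sum_{\rm encounters}y}+O(u^{3/2})N,\label{A}\\
\Av{\sum_{\rm splits}y}&=Aw_a\Av{\int y\,dl}+O(u^{3/2})N.\label{B}
\end{align}

For Eq.~(\ref{A}), take $\theta=\theta_ae^{sy}/(1-\theta_a+\theta_ae^{sy})$. Since $e^{sy}-1\le sy+s^2$ for $|s|\le1$,
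\[
\ln\frac W{W_a}\ge s\Big(\sum_{\rm mergers}y-\theta_a\!\!\sum_{\rm encounters}\!\!y\Big)-s^2\theta_aN .
\]
Now use Eq.~(\ref{close}) with $s=\pm\sqrt u$, and $\theta_a=u/w_a+O(u^2)$.

Setting $y=1$ in Eq.~(\ref{A}) gives $w_a\av T=u\av{M_a+T}+O(u^{3/2})N$. Summing over $a$ and using Eq.~(\ref{count}),
\begin{equation}
\Delta z=2u\,[1+O(\sqrt u)],\quad \frac{\av{M_a}}N=w_a+O(\sqrt u).
\label{dz}
\end{equation}

For Eq.~(\ref{B}), take $r=r_ae^{sy}$, which gives
\[
\ln\frac W{W_a}\ge s\Big(\sum_{\rm splits}y-r_a\int y\,dl\Big)-s^2r_aF_a .
\]
Here $r_a\av{F_a}\le\av\Gamma/w_a=O(u)N$ by Eq.~(\ref{dz}), so the same choice of $s$ works. Setting $y=1$ yields
\begin{equation}
\sigma_a=\frac{u^2}{g\,w_a}\,[1+O(\sqrt u)].
\label{sigma}
\end{equation}

Eliminating the $\alpha_a$ leaves an equation of state and a relation between stress and fabric,
\begin{equation}
\Delta z\simeq2\Big(\frac g{\sum_a\sigma_a^{-1}}\Big)^{1/2},\qquad
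\frac{\av{M_a}}N\simeq\frac{\sigma_a^{-1}}{\sum_b\sigma_b^{-1}},
\label{eos}
\end{equation}
both with relative error $O(\sqrt u)$. Equation~(\ref{main}) is the isotropic case. At fixed pressure, shear lowers $\Delta z$ and opens contacts along the least loaded direction.

By scaling, $\av T$ depends only on $u$ and the $w_a$. It increases with $u$, since $\partial\av T/\partial\ln g={\rm Var}\,T$. Hence $\Delta z$ and $p$ are positive at all finite $\alpha_a$. Both vanish continuously as $u\to0$, and the jump to an unjammed phase at finite $\alpha$ found in Ref.~\cite{hc05} does not occur in this model.

\emph{Fluctuations.} Define $\chi_z=N\,{\rm Var}\,z$ and $\chi_f=N\,{\rm Var}\,\Gamma/\av\Gamma^2$. In the isotropic case $\chi_f$ measures the relative fluctuations of the pressure. The distribution of $\Gamma$ at given $G$ implies ${\rm Var}\,\Gamma=\av D+{\rm Var}\,T$, so that
\begin{equation}
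\chi_f=\frac2{\Delta z}+\frac{\chi_z}{\Delta z^2},\qquad \chi_z=2\frac{\partial\Delta z}{\partial\ln g}.
\end{equation}
In particular $\chi_f\ge2/\Delta z$ diverges. Averaging over a window of $\ln g$ of vanishing width $u^{1/4}$ and using Eq.~(\ref{dz}) fixes the amplitudes,
\begin{equation}
\overline{\chi_f}\simeq\frac4{\Delta z}\propto p^{-1/2},\qquad\overline{\chi_z}\simeq2\Delta z\propto p^{1/2},
\label{chi}
\end{equation}
with relative error $O(u^{1/4})$. The exponents of $\Delta z$, $\chi_f$ and $\chi_z$ are those of Ref.~\cite{hc05}, with $p$ as the distance from the transition.

\emph{Structure factor.} Spatial correlations can be computed from Eq.~(\ref{action}) at Gaussian order. No other result of this paper depends on this calculation. With $\phi_a=\sqrt{\rho_a}\,e^{i\vartheta_a}$ and $\Phi=\sum_a\vartheta_a$, the integrand of $H$ is
\[
\sum_a\rho_a(\alpha_a+i\partial_a\vartheta_a)-2\sqrt{g\rho_1\rho_2\rho_3}\,\cos\Phi .
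\]
Uniform densities are saddle points, with $\Phi=0$ and constant imaginary phase gradients. The density of sources is $m=\sqrt{g\rho_1\rho_2\rho_3}$. For the densities (\ref{rho}) this gives $m/\nu=u$, in agreement with Eq.~(\ref{dz}).

In the isotropic case write $\rho_a=\rho(1+\eta_a)$. The quadratic terms are
\[
i\rho\sum_a\eta_a\partial_a\vartheta_a+m\Phi^2+\frac m4\Big(\sum_a\eta_a\Big)^2-m\sum_{a<b}\eta_a\eta_b .
\]
Integrating over the phase differences forces the three quantities $\rho\,\partial_a\eta_a$ to share a common value $j$. Integrating over $\Phi$ then gives $j^2/4m$.

By Eq.~(\ref{map}), the $\h$ plane is real space rotated by $90^\circ$ and scaled by $p=1/(\sqrt3\rho)$. Thus $\partial_a=D_a/p$, where $D_a$ is the real-space derivative normal to $\e_a$. The constraint is solved by $\eta_1=(2/p)D_2D_3\psi$ and its cyclic permutations. From $\sigma_a=\rho_a/\nu$ one finds $\delta p=-p\sum_a\eta_a/3=\nabla^2\psi/2$, so $\psi$ is now the fluctuation of the Airy function. The term $\sum_{a<b}\eta_a\eta_b$ integrates to zero because $\sum_aD_a=0$. With $dN=2d^2r/\sqrt3$,
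\begin{equation}
H=\int\frac{dN}{p^2}\Big[\frac{9\Delta z}{32}(\nabla^2\psi)^2+\frac{2}{3\Delta z}(D_1D_2D_3\psi)^2\Big].
\label{airy}
\end{equation}
The first term has the form postulated in Ref.~\cite{hc05}, and its coefficient is now determined. The structure factor of $\delta p/p$, per grain, is
\begin{equation}
S({\bf q})=\frac{4/(9\Delta z)}{1+\xi^2q^2\sin^23\omega},\qquad\xi=\frac2{3\sqrt3\,\Delta z},
\label{S}
\end{equation}
where $\omega$ is the angle between ${\bf q}\ne0$ and $\e_1$. Measuring lengths in units of $\xi$ gives the action a prefactor of order $1/\Delta z$. The loop expansion at fixed $q\xi$ is therefore an expansion in $\Delta z$.

\paragraph{Distribution of contact forces}

We now return to rigorous estimates. Orient the 1-edges along $\e_1$. Let $y$ be a bounded function of an edge and of the part of its segment behind it, and let $Y$ be the mean sum of $y$ over the 1-edges that end in a sink. Every other 1-edge ends at a crossing with a 2-line or a 3-line.

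A sink can be read in three ways. It is a merger for the sweep along $-\e_3$, a merger for the sweep along $-\e_2$, and a split for the sweep along $\e_1$. In all three the 1-line advances along $\e_1$, so $y$ is determined by the past. By Eq.~(\ref{A}), the mean sums of $y$ over edges ending on 2-lines and on 3-lines are, respectively,
\begin{equation}
w_3Y/u+O(\sqrt u)N\quad\text{and}\quad w_2Y/u+O(\sqrt u)N .
\label{ends}
\end{equation}
Since $Y=O(u)N$, it follows that
\begin{equation}
\Av{\sum_{\text{1-edges}}y}=\frac{1-w_1}u\,Y+O(\sqrt u)N .
\label{all}
\end{equation}

Take $y=y(f)$ to depend on the length of the edge. The third reading, Eq.~(\ref{B}), gives $Y=Aw_1\av{\sum\int_0^fy}+O(u^{3/2})N$. The normalized mean histogram $P_a$ of the forces along $\e_a$ therefore satisfies
\begin{equation}
\int dP_a(f)\Big[y(f)-\frac1{\bar f_a}\int_0^fy\Big]=O(\sqrt u),
\label{stein}
\end{equation}
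where $\bar f_a=u^2/[gw_a(1-w_a)]$.

This is Stein's characterization of the exponential law \cite{pekoz}. For a set $E$ of forces, let $\pi(E)=\int_Ee^{-f/\bar f_a}df/\bar f_a$ and
\[
K(f)=-\int_f^\infty e^{(f-f')/\bar f_a}\,[1_E(f')-\pi(E)]\,df' .
\]
Then $K(0)=0$, $K'-K/\bar f_a=1_E-\pi(E)$ and $|K'|\le2$. Putting $y=K'/2$ in Eq.~(\ref{stein}) proves
\begin{equation}
\sup_E\Big|P_a(E)-\int_Ee^{-f/\bar f_a}\frac{df}{\bar f_a}\Big|=O(\Delta z^{1/2}).
\label{exp}
\end{equation}
The critical distribution is thus exactly exponential, a form that the coarse-grained theory \cite{hc05} did not produce. Equation~(\ref{exp}) does not constrain the far tail at fixed $\Delta z>0$, which may well be Gaussian \cite{tighe08}.

The forces are nevertheless strongly correlated. A 1-edge that crosses one 3-segment at its start and another at its end has length $|x_3-x_3'|$. All 1-edges joining the same two segments therefore carry \emph{exactly the same force}. We call such a set of contacts a chain, and likewise for the other five ordered pairs of directions.

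To count these contacts, let $y$ indicate that a 1-edge begins at a crossing with a 3-line. Its sum is $M_2+O(n)$. By Eqs.~(\ref{dz}), (\ref{ends}) and (\ref{all}), on average $N[w_2^2/(1-w_1)+O(\sqrt u)]$ of these edges also end at such a crossing. Under isotropic compression the six kinds of chain thus contain, asymptotically, half of all contacts.

Chains are rarely short. The 1-edges cross neither one another nor the 3-segments, so the chains between 3-segments are the edges of a simple planar graph on $T+n$ vertices. By Euler's formula there are at most $3(T+n)$ of them, and at most $18(T+n)$ chains of all kinds. Chains with fewer than $k$ contacts therefore hold a fraction $O(ku)$ of the contacts. A chain with $k$ contacts borders $k$ different rhombi of one ladder, and so extends over a distance at least $(k-1)\sqrt3/2$.

Chains are also rarely long. Let $y$ indicate that an edge is preceded by at least $k$ others on its segment. Then $Y\le N/k$. By Eq.~(\ref{all}), ladders with more than $2k$ contacts hold a fraction $O(1/ku+\sqrt u)$ of the contacts. The same bound holds for the chains that border these ladders, since each rhombus has two sides along the ladder.

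Hence, for every $\varepsilon>0$, all but a fraction $O(\varepsilon+\sqrt u)$ of the contacts in chains belong to chains whose length $\ell$ satisfies
\begin{equation}
\varepsilon/\Delta z\le\ell\le1/(\varepsilon\,\Delta z).
\label{chains}
\end{equation}
This proves that a length diverges as $1/\Delta z\propto p^{-1/2}$, in agreement with $\xi$ in Eq.~(\ref{S}). The same exponent is known from the cutting argument \cite{wyart} and from the effective-medium theory of randomly braced lattices \cite{mao}.

\paragraph{Conclusions}

Counting positive, balanced forces is enough to produce a jamming critical point in two dimensions. For the ensemble of Eq.~(\ref{Z}) we have proved the equation of state, the divergence of the force fluctuations, the exponential force distribution and the existence of force chains of length $1/\Delta z$. The action for the Airy function follows from the microscopic field theory at Gaussian order.

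These results concern a specific model. The grains lie on a lattice, large voids are excluded, and the contacts are annealed at fixed $g$, so the exponent $1/2$ is entropic in origin. The critical networks are rhombus tilings, whose kinship with jammed solids was noted in Ref.~\cite{stenull}. Their parallel contacts are essential to the proof. We do not claim that amorphous packings belong to the same universality class. Indeed, their force distribution vanishes as a power at small forces \cite{cku}, whereas ours does not. Whether the comparison between sweeps can be extended to larger voids and to disordered contact directions is the main problem left open.

\begin{thebibliography}{99}
\bibitem{ohern} C. S. O'Hern, L. E. Silbert, A. J. Liu, and S. R. Nagel, Phys. Rev. E {\bf 68}, 011306 (2003).
\bibitem{tong} H. Tong, P. Tan, and N. Xu, Sci. Rep. {\bf 5}, 15378 (2015); J. Zhang, J. Si, N. Xu, and H. Tong, arXiv:2607.17549.
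\bibitem{hc05} S. Henkes and B. Chakraborty, Phys. Rev. Lett. {\bf 95}, 198002 (2005); cond-mat/0504371.
\bibitem{hc09} S. Henkes and B. Chakraborty, Phys. Rev. E {\bf 79}, 061301 (2009).
\bibitem{degiuli} E. DeGiuli, Phys. Rev. Lett. {\bf 121}, 118001 (2018).
\bibitem{nampoothiri} J. N. Nampoothiri {\it et al.}, Phys. Rev. Lett. {\bf 125}, 118002 (2020).
\bibitem{wyart} M. Wyart, S. R. Nagel, and T. A. Witten, Europhys. Lett. {\bf 72}, 486 (2005); M. Wyart, L. E. Silbert, S. R. Nagel, and T. A. Witten, Phys. Rev. E {\bf 72}, 051306 (2005).
\bibitem{cku} P. Charbonneau, J. Kurchan, G. Parisi, P. Urbani, and F. Zamponi, Nat. Commun. {\bf 5}, 3725 (2014).
\bibitem{pz} G. Parisi and F. Zamponi, arXiv:2606.03300.
\bibitem{snoeijer} J. H. Snoeijer, T. J. H. Vlugt, M. van Hecke, and W. van Saarloos, Phys. Rev. Lett. {\bf 92}, 054302 (2004).
\bibitem{tighe08} B. P. Tighe, A. R. T. van Eerd, and T. J. H. Vlugt, Phys. Rev. Lett. {\bf 100}, 238001 (2008).
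\bibitem{tighe11} B. P. Tighe and T. J. H. Vlugt, arXiv:1008.1677.
\bibitem{ball} R. C. Ball and R. Blumenfeld, Phys. Rev. Lett. {\bf 88}, 115505 (2002).
\bibitem{kt} A. Knutson and T. Tao, J. Amer. Math. Soc. {\bf 12}, 1055 (1999).
\bibitem{ns} H. Narayanan, arXiv:2005.13376; A. Gangopadhyay and H. Narayanan, arXiv:2410.12619.
\bibitem{nv} H. Narayanan and T. Vu, arXiv:2612.25733.
\bibitem{wadati} K. Ohkuma and M. Wadati, J. Phys. Soc. Jpn. {\bf 53}, 2899 (1984).
\bibitem{arak} T. Arak and D. Surgailis, Probab. Theory Relat. Fields {\bf 80}, 543 (1989); T. Arak, P. Clifford, and D. Surgailis, Adv. Appl. Probab. {\bf 25}, 348 (1993).
\bibitem{boyer} A. Boyer, J. Casse, N. Enriquez, and A. Singh, arXiv:2103.14694.
\bibitem{gpv} M. Z. Guo, G. C. Papanicolaou, and S. R. S. Varadhan, Commun. Math. Phys. {\bf 118}, 31 (1988).
\bibitem{pekoz} E. A. Pek\"oz and A. R\"ollin, Ann. Probab. {\bf 39}, 587 (2011).
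\bibitem{mao} X. Mao, N. Xu, and T. C. Lubensky, Phys. Rev. Lett. {\bf 104}, 085504 (2010).
\bibitem{stenull} O. Stenull and T. C. Lubensky, Phys. Rev. Lett. {\bf 113}, 158301 (2014).
\end{thebibliography}

\end{document}
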